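\documentclass[a4paper,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathrm{w}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
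\DeclareMathOperator{\Div}{div}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Control problem beyond spectral inequalities]{Control problem for
quadratic parabolic differential equations with sensor sets beyond the range
of spectral inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quadratic parabolic equations are known to be observable from sensor sets whose
density decays like $\exp(-|x|^a)$, $a<1$, in the confined directions. For a
class containing all partial harmonic oscillators we identify the true size
threshold for observability in every time: measure $\exp(-o(|x|^2))$ in balls of
radius $o(|x|)$. It is necessary, and it is sufficient under a non-concentration
condition of any order $\sigma>d-2$; the order $d-2$ does not suffice. This
characterizes the observable sets in dimension one and the radial observable sets
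in every dimension. We also extend the density criterion to all singular spaces
that are graphs and, for non-degenerate diffusion, to all sublinear scales, and
we show that no exponent $a>1$ works in all dimensions.
\end{abstract}
\maketitle

\section{Introduction}

We ask how small a sensor set $\omega\subset\RR^d$ may be if a quadratic
parabolic equation is to be observable from it in arbitrarily short time. The
model case is
\begin{equation}\label{eq:hermite}
  \partial_tu=\Delta u-|x|^2u .
\end{equation}
Dicke, Seelmann, and Veseli\'c \cite{DSV,DSV-Hermite} proved, for this equation
and many others, that it is enough to have
\begin{equation}\label{eq:old}
  |\omega\cap B(x,\rho)|\geq\gamma^{1+|x|^a}|B(x,\rho)|
  \quad\text{for all }x\in\RR^d
\end{equation}
with some $\rho>0$, $\gamma\in(0,1)$, and $a<1$. A useful test family is
\[
  \omega_a=\bigcup_{k\in\ZZ^d}B\bigl(k,e^{-1-|k|^a}\bigr).
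\]

We show that the correct size condition for \eqref{eq:hermite} is much weaker:
\begin{equation}\label{eq:new}
  \text{for every }\eps>0:\quad
  |\omega\cap B(x,\eps|x|)|\geq e^{-\eps|x|^2}
  \quad\text{for all sufficiently large }|x|.
\end{equation}
It is necessary in every dimension. It is also sufficient if $d=1$, if $\omega$
is radial, and, more generally, if the mass of $\omega$ stays quantitatively away
from concentrating in codimension two. In particular, for $d=1$ the set $\omega_a$
gives observability in every time if and only if $a<2$. For $d\geq2$ some
non-concentration is indispensable, since $\omega_a$ gives observability in no
time at all if $a>d/(d-1)$.

The earlier results are derived from spectral inequalities. We prove that this
route is closed for $\omega_a$ as soon as $a>1$. In its place we combine local
space-time uncertainty relations with an iteration in Gaussian weighted norms.

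Section~\ref{sec:model} introduces the model and reviews the literature, and
Section~\ref{sec:main} states the results. The dissipation estimates and the
uncertainty relations are proved in Sections~\ref{sec:diss} and~\ref{sec:ucp}
and are combined in Section~\ref{sec:obs}. Section~\ref{sec:appl} contains the
negative results, the applications, and a list of what remains open. An appendix
provides a dense class of explicit solutions.

\section{Model, previous results, and goals}\label{sec:model}

Let $q$ be a complex quadratic form on $\RR^d\times\RR^d$ with $\Re q\leq0$, and
let $A$ be the maximal realization in $L^2(\RR^d)$ of its Weyl quantization
$q^\w(x,D)$, $D=-i\nabla$. It generates a contraction semigroup
$(\cT(t))_{t\geq0}$, see \cite{Hor95}. We write $\norm{\cdot}$ and
$\norm{\cdot}_\omega$ for the norms of $L^2(\RR^d)$ and $L^2(\omega)$. A
measurable set $\omega$ is called \emph{observable in time $T$} if, for some
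$C_{\mathrm{obs}}>0$,
\begin{equation}\label{eq:obs}
  \norm{\cT(T)g}^2\leq C_{\mathrm{obs}}^2\int_0^T\norm{\cT(t)g}_\omega^2\dd t
  \quad\text{for all }g\in L^2(\RR^d),
\end{equation}
and \emph{small-time observable} if this holds for every $T>0$. Note that
\eqref{eq:obs} for one time implies it for all larger times.

The Hamilton map is $FX=\frac12(\nabla_\xi q(X),-\nabla_xq(X))$, $X=(x,\xi)$, and
the singular space of \cite{HP} is
\[
  S=\RR^{2d}\cap\bigcap_{j\geq0}\ker\bigl[\Re F(\Im F)^j\bigr].
\]
It satisfies $(\Re F)S=\{0\}$ and $(\Im F)S\subset S$. Let $k_0$ be the least
integer for which the intersection can be restricted to $j\leq k_0$, and put
$\kappa=2k_0+1$. Let $P$ be the orthogonal projection in $\RR^d$ with kernel
$\{x\colon(x,\xi)\in S\text{ for some }\xi\}$. We call $Px$ the \emph{confined
part} of $x$ and write $\langle Px\rangle=(1+|Px|^2)^{1/2}$. Three increasingly
restrictive hypotheses will be used:
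\begin{enumerate}
\item[(H1)] $S\cap(\{0\}\times\RR^d)=\{0\}$.
\item[(H2)] $\Re q(0,\xi)<0$ for all $\xi\neq0$.
\item[(H3)] (H2) holds, and $q(x,\xi)=q(Px,\xi)$ for all $x,\xi$.
\end{enumerate}
Hypothesis (H1) characterizes the locally smoothing semigroups \cite{AB-local}.
It means that
\begin{equation}\label{eq:graph}
  S=\{(x,Gx)\colon Px=0\}
\end{equation}
for a real matrix $G$. Under (H2), completing the square gives a matrix $G$ with
$\Re q\leq-c|\xi-Gx|^2$. Since $\Re q$ vanishes on $S$, this $G$ satisfies
\eqref{eq:graph}. Under (H3), the vectors $(x,0)$ with $Px=0$ belong to $\ker F$,
so that $G=0$ satisfies \eqref{eq:graph} as well. The operators
$A=\Delta-|x_\cI|^2$, $\cI\subset\{1,\dots,d\}$, fulfil (H3) with $Px=x_\cI$, and
so does every operator with (H2) and $S=\{0\}$.

For $A=\Delta$ the observable sets are exactly the thick ones \cite{EV,WWZZ}.
For $S=\{0\}$, thickness is sufficient \cite{BJP} but not necessary \cite{MP}.
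Our starting point is the following result.

\begin{theorem}[\cite{DSV}]\label{thm:DSV}
Let $S=\{(x,0)\colon x_\cI=0\}$, $L>0$, $\gamma\in(0,1)$, and $a\in[0,1)$. If
$\omega$ has density at least $\gamma^{1+|m_\cI|^a}$ in $m+(-L/2,L/2)^d$ for every
$m\in(L\ZZ)^d$, then it is small-time observable.
\end{theorem}

For the harmonic oscillator, radii $\rho(x)\sim|x|^\delta$ are allowed in
\eqref{eq:old} if $a+\delta<1$, see \cite{DSV-Hermite,DSV,AS}. For constant
density, Alphonse and Seelmann \cite[Section~2.2.1]{AS} reached
$\rho(x)\sim|x|/(\log|x|\,(\log\log|x|)^\alpha)$, $\alpha>2$, and asked whether
every sublinear growth is admissible. Linear growth is not, because half-spaces
are not observable \cite{Miller08}. The spectral inequalities for more general
potentials in \cite{Wang,Zhu} do not lead beyond $a<1$ when the potential is
quadratic. We know of no positive result for $a\geq1$, and of no characterization
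of the observable sets for \eqref{eq:hermite}, even if $d=1$. These are the
gaps we address.

\section{Main results}\label{sec:main}

Given $\eps\in(0,1)$ and $\ell_0\geq1$, we use the scale
\begin{equation}\label{eq:ell}
  \ell(x)=\ell_0+\eps|Px| .
\end{equation}

\begin{definition}
Let $\sigma\in[0,d]$. A measurable set $\omega$ satisfies $(V_\sigma)$ if there is
$K_0\geq1$ with the following property. For every $\eps\in(0,1)$ there is
$\ell_0\geq1$ such that, for each $x\in\RR^d$, the set $\omega\cap B(x,\ell(x))$
has a measurable subset $E$ with
\begin{align}
  |E|&\geq e^{-\ell_0^2-\eps|Px|^2},\label{eq:size}\\
  |E\cap B(y,r)|&\leq K_0\bigl(r/\ell(x)\bigr)^\sigma|E|
  \quad\text{for all }y\in\RR^d,\ r>0.\label{eq:nonconc}
\end{align}
\end{definition}

For $\sigma=0$, inequality \eqref{eq:nonconc} is void, so $(V_0)$ is a pure size
condition. It is equivalent to thickness if $P=0$ and to \eqref{eq:new} if $P$ is
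the identity.

\begin{theorem}[Size threshold]\label{thm:thin}
Assume \textup{(H3)}.
\begin{enumerate}[\upshape(a)]
\item Every small-time observable set satisfies $(V_0)$.
\item Every set satisfying $(V_\sigma)$ for some $\sigma>d-2$ is small-time
observable.
\end{enumerate}
\end{theorem}

\begin{corollary}[Characterization]\label{cor:char}
Assume \textup{(H3)} and $P\neq0$.
\begin{enumerate}[\upshape(a)]
\item If $d=1$, a measurable set is small-time observable if and only if it
satisfies \eqref{eq:new}.
\item Let $d\geq1$, and let $J\subset[0,\infty)$ be measurable. The set
$\{x\colon|Px|\in J\}$ is small-time observable if and only if for every $\eps>0$
we have $|J\cap[r,(1+\eps)r]|\geq e^{-\eps r^2}$ for all sufficiently large $r$.
\end{enumerate}
\end{corollary}

\begin{example}
For $A=\Delta-|x_\cI|^2$ with $\cI\neq\emptyset$, in any dimension, the union of
the shells $\{k\leq|x_\cI|\leq k+e^{-k^a}\}$, $k=1,2,\dots$, is small-time
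observable precisely when $a<2$. Theorem~\ref{thm:DSV} covers $a<1$.
\end{example}

The second result involves only densities and needs weaker hypotheses on $q$.
Suppose that
\begin{equation}\label{eq:density}
  |\omega\cap B(x,\rho(x))|\geq\gamma(x)|B(x,\rho(x))|
  \quad\text{for all }x\in\RR^d
\end{equation}
with arbitrary functions $\gamma(x)\in(0,1]$ and
$\rho(x)\geq\langle Px\rangle^{-1}$, and set
\[
  h(R)=\sup\bigl\{\rho(x)\log\bigl(e/\gamma(x)\bigr)\colon
  \langle Px\rangle\leq R\bigr\},\qquad R\geq1 .
\]

\begin{theorem}[Decaying density]\label{thm:density}
Let $\omega$ satisfy \eqref{eq:density}.
\begin{enumerate}[\upshape(a)]
\item Assume \textup{(H1)}. If
$\int_1^\infty(h(R)/R)^{1/\kappa}R^{-1}\dd R<\infty$, then $\omega$ is small-time
observable.
\item Assume \textup{(H2)}. For every $T>0$ there is $\eps_T>0$, depending only on
$q$ and $T$, such that $\omega$ is observable in time $T$ if
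$\limsup_{R\to\infty}h(R)/R<\eps_T$. In particular, $\omega$ is small-time
observable if $h(R)=o(R)$.
\end{enumerate}
\end{theorem}

Part (a) contains Theorem~\ref{thm:DSV}, where $h(R)=O(R^a)$. Part (b) answers the
question of Alphonse and Seelmann in the affirmative. The third result marks the
limits of both theorems and of the spectral approach.

\begin{theorem}[Obstructions]\label{thm:negative}
Let $A=-H$ with $H=-\Delta+|x|^2$, and let $\omega\subset\bigcup_kB(p_k,r_k)$ with
$0<r_k\leq1/2$.
\begin{enumerate}[\upshape(a)]
\item If $\sum_k|\log r_k|^{-d}<\infty$, then for every $K>0$ and every
sufficiently large eigenvalue $\lambda$ of $H$ there is a non-zero
$f\in\Ran\mathbf 1_{(-\infty,\lambda]}(H)$ with
$\norm{f}_\omega\leq e^{-K\lambda}\norm{f}$.
\item If $d\geq2$ and $\sum_k|\log r_k|^{-(d-1)}<\infty$, then $f$ can be chosen in
$\ker(H-\lambda)$, and $\omega$ is not observable in any time.
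\end{enumerate}
\end{theorem}

For $\omega_a$, part (a) applies if $a>1$, and part (b) applies if $a>d/(d-1)$.
Hence no fixed exponent $a>1$ can replace $a<1$ in Theorem~\ref{thm:DSV} for all
$d$. Example~\ref{ex:sharp} below shows that $(V_{d-2})$ is not sufficient in
Theorem~\ref{thm:thin}.

The adjoint $A^*$ has the symbol $\overline q$, which has the same $S$, $P$, and
$k_0$ and satisfies the same hypotheses as $q$. The usual duality therefore gives
the following.

\begin{corollary}[Null-controllability]
Theorems~\ref{thm:thin}, \ref{thm:density}, \ref{thm:negative} and
Corollary~\ref{cor:char} remain true with observability replaced by
null-controllability of $w'=Aw+\mathbf 1_\omega v$ with
$v\in L^2((0,T)\times\RR^d)$.
\end{corollary}

\section{Dissipation estimates}\label{sec:diss}

From now on (H1) is assumed, and $c,C>0$ denote constants that depend only on $q$
and $d$ unless stated otherwise. By Appendix~\ref{app:gauss} there is
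$t_*\in(0,1]$ such that, for a dense set of $g$, the function $u(t)=\cT(t)g$ is a
finite sum of Gaussians and extends to a holomorphic solution of
$\partial_tu=q^\w u$ near $\{|t|\leq t_*\}\times\CC^d$. We call these $u$
\emph{Gaussian solutions}. It suffices to prove \eqref{eq:obs} for them and for
$T\leq t_*$, and we are free to decrease $t_*$.

For an entire function $f$ and $z\in\CC^d$ define the twisted translate
\[
  f_z(x)=e^{-iz\cdot Gx}f(x+z),\qquad x\in\RR^d .
\]
Then $|f_z(x)|=|f(x+z)|$ for real $z$, and
\begin{equation}\label{eq:rules}
  (xf)_z=(x+z)f_z,\quad (Df)_z=(D+G^\top z)f_z,\quad
  \nabla_zf_z=i(D-Gx+G^\top z)f_z .
\end{equation}
If $C_1\geq1$ and $s\in(0,1]$, the sub-mean value property on unit balls of
$\CC^d$ gives, for all $K$ large in terms of $C_1$ and $d$,
\begin{equation}\label{eq:mean}
  \sup_{z\in\CC^d}e^{-2K(1+|z|^2)/s}|f_z(x)|^2
  \leq C_de^{-K/s}\int_{\CC^d}|f_z(x)|^2e^{-4C_1|z|^2/s}\dd z .
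\end{equation}

\subsection{Smoothing effects}

We rely on the following theorem of Alphonse and Bernier.

\begin{proposition}[{\cite[Theorem~2.6]{AB}}]\label{prop:AB}
There is $C_0$ such that for all small $\tau>0$, all $m\geq1$, all real linear
forms $l_1,\dots,l_m$ on $\RR^{2d}$ of norm at most one that vanish on $S$, and all
$f\in L^2(\RR^d)$,
\[
  \norm{l_1^\w\cdots l_m^\w\cT(\tau)f}\leq C_0^m\tau^{-\kappa m/2}\sqrt{m!}\,\norm{f}.
\]
\end{proposition}

\begin{lemma}\label{lem:global}
There are $c_0,K>0$ such that for $0<\tau\leq t\leq t_*$, $f\in L^2(\RR^d)$, and
every Gaussian solution $u$,
\begin{gather}
  \norm{e^{c_0\tau^\kappa|Px|^2}\cT(\tau)f}\leq2\norm{f},\qquad
  \norm{\cT(\tau)f}\leq2\norm{e^{-c_0\tau^\kappa|Px|^2}f},\label{eq:decay}\\
  \norm[\Big]{\sup_{z\in\CC^d}e^{-K(1+|z|^2)/\tau^\kappa}|u_z(t,\cdot)|}
  \leq\norm{u(t-\tau)}.\label{eq:analytic}
\end{gather}
\end{lemma}

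\begin{proof}
The form $|Px|^2$ is a sum of at most $d$ squares of unit linear forms vanishing
on $S$. Hence
$\norm{|Px|^{2m}\cT(\tau)f}\leq(2dC_0^2\tau^{-\kappa})^mm!\norm{f}$. Summing the
exponential series with $c_0=1/(4dC_0^2)$ gives the first inequality in
\eqref{eq:decay}. The second is dual to the first one for $\overline q$.

By \eqref{eq:rules}, the entire $L^2$-valued function
$\zeta\mapsto e^{-i\zeta^2z\cdot Gz/2}u_{\zeta z}(t)$ has $m$-th derivative
$(iz\cdot(D-Gx))^mu(t)$ at zero. The components of $\xi-Gx$ vanish on $S$, so
Proposition~\ref{prop:AB} yields
\[
  \norm{u_z(t)}\leq e^{C|z|^2}\sum_{m\geq0}
  \frac{(C|z|\tau^{-\kappa/2})^m}{\sqrt{m!}}\norm{u(t-\tau)}
  \leq2e^{C_1|z|^2/\tau^\kappa}\norm{u(t-\tau)} .
\]
Integrating \eqref{eq:mean} with $s=\tau^\kappa$ over $x$ proves
\eqref{eq:analytic} for large $K$.
\end{proof}

\subsection{A weighted dissipation estimate}

Under (H2) we choose $G$ with $\Re q\leq-c|\xi-Gx|^2$ and put $r_0=0$. Under (H3)
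we may instead take $G=0$ and a small $r_0\in(0,1/4]$. In both cases
\begin{equation}\label{eq:sector}
  \Re(\zeta q)\leq-c|\xi-Gx|^2+C|Px|^2\quad\text{for all }\zeta\in\CC,\
  |\zeta-1|\leq2r_0 .
\end{equation}
The next lemma is a complex version of Aronson's weighted energy estimate
\cite{Aronson}.

\begin{lemma}\label{lem:weighted}
Assume \textup{(H2)}. There is $K\geq1$ with the following property. For a
Gaussian solution $u$ and $0<\tau\leq t\leq t_*/2$ let
\[
  M(t,\tau,x)=\sup\bigl\{e^{-K(1+|z|^2)/\tau}|u_z(t',x)|\colon
  z\in\CC^d,\ t'\in\CC,\ |t'-t|\leq r_0\tau\bigr\}.
\]
If $\delta\in(0,1]$ and $K\tau/\delta\leq b\leq\delta/(K\tau)$, then
\[
  \norm{e^{-(1+\delta)b|Px|^2}M(t,\tau,\cdot)}\leq\norm{e^{-b|Px|^2}u(t-\tau)} .
\]
\end{lemma}

\begin{proof}
Let $q(\cdot,\cdot)$ be the symmetric bilinear form on $\CC^{2d}$ belonging to $q$,
and let $Y=(z,G^\top z+Pv)$ with $z,v\in\CC^d$. For $X\in S$ we have
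$FX=i(x',Gx')$ with $Px'=0$, so that
$q(X,Y)=i(-Gx'\cdot z+x'\cdot(G^\top z+Pv))=0$. In view of \eqref{eq:graph}, this
shows
\begin{equation}\label{eq:polar}
  |q(X,Y)|\leq C(|\xi-Gx|+|Px|)|Y|\quad\text{for all }X=(x,\xi)\in\RR^{2d}.
\end{equation}

Fix $z$ and $\zeta$ with $|\zeta-1|\leq2r_0$. For $s\in[0,\tau]$ put
$z(s)=sz/\tau$, $b(s)=b(1+\delta s/\tau)$, and
\[
  w(s)=e^{-b(s)|Px|^2}u_{z(s)}(t-\tau+\zeta s).
\]
This is a $C^1$ family of Schwartz functions. The Weyl quantization of a product
of two affine forms is the symmetrized product. Thus \eqref{eq:rules} gives
$w'=p^\w w$ with
\[
  p=\zeta q(X+Y)+\frac i\tau z\cdot(\xi-Gx+\eta)-\frac{\delta b}\tau|Px|^2,
\]
where $\eta=G^\top z(s)-2ib(s)Px$ and $Y=(z(s),\eta)$. We have
$|Y|\leq C(|z|+b|Px|)$. By \eqref{eq:sector}, \eqref{eq:polar}, and Young's
inequality,
\[
  \Re p\leq C_1|z|^2/\tau^2+\bigl(C_1(1+b^2)-\delta b/\tau\bigr)|Px|^2 .
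\]
The assumption on $b$ gives $\delta b/\tau\geq K\max\{1,b^2\}$, so that
$\Re p\leq C_1|z|^2/\tau^2$ if $K\geq2C_1$. A non-negative polynomial of degree at
most two is a sum of squares of real affine functions and therefore has a
non-negative Weyl quantization. Hence
$\frac12\partial_s\norm{w}^2\leq C_1|z|^2\tau^{-2}\norm{w}^2$, and
\[
  \norm{e^{-(1+\delta)b|Px|^2}u_z(t-\tau+\zeta\tau)}
  \leq e^{C_1|z|^2/\tau}\norm{e^{-b|Px|^2}u(t-\tau)} .
\]
The claim follows for large $K$ from \eqref{eq:mean} with $s=\tau$, combined, if
$r_0>0$, with the sub-mean value property in $\zeta$.
\end{proof}

\section{Uncertainty relations}\label{sec:ucp}

We denote closed balls in $\CC^n$ by $\BB(x,r)$ and keep $B(x,r)$ for real balls.
Both relations in this section are H\"older inequalities whose exponent does not
deteriorate as the measure of the sensor set tends to zero. We use the following
Remez inequality.

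\begin{proposition}\label{prop:Remez}
There is $C=C(n)$ such that, if $f$ is holomorphic near $\BB(0,1)\subset\CC^n$ with
$\max_{\BB(0,1)}|f|\leq e^N\max_{\BB(0,1/2)}|f|$, then every $E\subset B(0,1/2)$
of positive measure satisfies
$\sup_E|f|\geq(|E|/C)^{CN}\max_{\BB(0,1)}|f|$.
\end{proposition}

This is \cite[Theorem~1.2]{Brudnyi} for $N^{-1}\log|f|$, together with the
two-constants theorem for the non-pluripolar set $B(0,1/2)$; see also
\cite{Kovrijkine}.

\subsection{The local estimate for sets of small density}

In the next lemma, a single well-chosen point takes over the role of the good
cubes of \cite{Kovrijkine,DSV}.

\begin{lemma}\label{lem:dense}
There is $\theta=\theta(d)\in(0,1)$ with the following property. Let $f$ be entire
on $\CC^d$, and let $\ell,m>0$. Suppose that for each $x\in\RR^d$ with $|x|\leq\ell$
there are $\rho>0$ and $\gamma\in(0,1]$ with
\[
  \rho\log(e/\gamma)\leq\ell\quad\text{and}\quad
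  |\omega\cap B(x,\rho)|\geq\max\{m,\gamma|B(x,\rho)|\}.
\]
Then
\[
  |f(0)|\leq\bigl(\sqrt{2/m}\,\norm{f}_{\omega\cap B(0,2\ell)}\bigr)^\theta
  \bigl(\max\nolimits_{\BB(0,5\ell)}|f|\bigr)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
By scaling, let $\ell=1$, $\max_{\BB(0,5)}|f|=1$, and $|f(0)|=e^{-L}>0$. Put
$\varphi(z)=f(z)e^{-Lz\cdot z}$. At real points with $1\leq|x|\leq5$ we have
$|\varphi(x)|\leq|\varphi(0)|$. So the maximum of $|\varphi|$ over the real points
of $\BB(0,5)$ is attained at some $x_*$ with $|x_*|\leq1$. The function
$\psi=\varphi/\varphi(x_*)$ is bounded by $e^{26L}$ on $\BB(0,5)$ and by $1$ at its
real points.

For non-real $z$ with $|z|\leq2$, consider
$\zeta\mapsto\psi(x_*+\Re z+\zeta\Im z/|\Im z|)$ on the upper half-disc of radius
$2$. The harmonic measure of the semicircle at $iy$ is
$\frac4\pi\arctan(y/2)\leq y$, whence
\[
  \log|\psi(x_*+z)|\leq26L|\Im z|\quad\text{for }|z|\leq2 .
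\]
Let $\rho\leq1$ and $\gamma$ belong to $x_*$, and put
$\eta=\sqrt{2/m}\,\norm{f}_{\omega\cap B(0,2)}$. By Chebyshev's inequality,
$E=\{x\in\omega\cap B(x_*,\rho)\colon|f(x)|\leq\eta\}$ has measure at least
$\gamma|B(x_*,\rho)|/2$. Proposition~\ref{prop:Remez} in $\BB(x_*,2\rho)$ with
$N=52L\rho$ gives
\[
  \sup_E|\psi|\geq\exp\bigl(-C_dL\rho\log(e/\gamma)\bigr)\geq e^{-C_dL}.
\]
Since $|f|\geq|\varphi|\geq e^{-L}|\psi|$ on $E$, we get $\eta\geq e^{-(C_d+1)L}$.
This is the claim with $\theta=1/(C_d+1)$.
\end{proof}

\subsection{Propagation of smallness from non-concentrated sets}

\begin{proposition}\label{prop:elliptic}
Let $n\geq2$, $\sigma>n-2$, and $K\geq1$. Let
$L=\sum_{|\alpha|\leq2}a_\alpha\partial^\alpha$ have holomorphic coefficients
bounded by $K$ near $\BB(0,3n)\subset\CC^n$, with
$|\sum_{|\alpha|=2}a_\alpha(x)\xi^\alpha|\geq|\xi|^2/K$ for real $x$ and $\xi$. Let
$E\subset[-1,1]^n$ have positive measure and satisfy
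$|E\cap B(y,r)|\leq Kr^\sigma|E|$ for all $y,r$. Then every holomorphic solution of
$LW=0$ near $\BB(0,3n)$ satisfies
\[
  |W(0)|\leq C|E|^{-C}\bigl(\sup\nolimits_E|W|\bigr)^\theta
  \bigl(\max\nolimits_{\BB(0,3n)}|W|\bigr)^{1-\theta},
\]
where $C$ and $\theta\in(0,1)$ depend only on $n$, $\sigma$, and $K$.
\end{proposition}

The strategy of counting subcubes with large doubling index is due to Logunov and
Malinnikova \cite{LM}, who propagated smallness of gradients from sets of dimension
larger than $n-1-c_n$. Foster and Gallegos \cite{FG} reached the threshold $n-2$
for gradients of harmonic functions and noted that their argument should extend to
analytic coefficients. We need variable complex coefficients, and we obtain the
counting step in a different way, from Siu's theorem.

For $W\not\equiv0$ put $m(x,r)=\log\max_{\BB(x,r)}|W|$. This is a convex function of
$\log r$, so $m(x,r)-m(x,r/2)$ is non-decreasing in $r$. For a closed dyadic subcube
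$Q$ of $Q_0=[-1,1]^n$ with side length $s_Q$ and center $x_Q$ define
\[
  m(Q)=m(x_Q,ns_Q),\qquad
  N(Q)=\sup_{x\in Q}\bigl(m(x,ns_Q)-m(x,ns_Q/2)\bigr).
\]
If $Q'\subset Q$ and $s_{Q'}\geq2^{-j}s_Q$, then
\begin{equation}\label{eq:child}
  N(Q')\leq N(Q),\qquad m(Q')\geq m(Q)-(j+1)N(Q),
\end{equation}
where the second inequality uses $\BB(x_Q,ns_Q/2)\subset\BB(x_{Q'},ns_Q)$.

\begin{lemma}\label{lem:Siu}
There are $N_0,j_0\geq1$, depending only on $n$, $\sigma$, and $K$, such that the
following holds. If $N\geq\max\{N_0,N(Q)\}$, then $Q$ is a union of non-overlapping
dyadic cubes $Q'$ with $2^{-j_0}\leq s_{Q'}/s_Q\leq1/2$ and
\[
  \sum_{Q'\colon N(Q')>N/2}(s_{Q'}/s_Q)^\sigma\leq1/2 .
\]
\end{lemma}

\begin{proof}
Suppose that for each $j$ the statement with $N_0=j_0=j$ fails for some $L_j$, $W_j$,
$N_j\geq j$ and some cube. Rescale that cube to $Q=[-\frac12,\frac12]^n$; the bounds
on $L_j$ persist with $4K$ in place of $K$. The functions
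\[
  \phi_j=\bigl(\log|W_j|-m_j(0,n)\bigr)/N_j
\]
are plurisubharmonic and non-positive in the interior $\Omega$ of $\BB(0,n)$, and
their maxima on $\BB(0,n/2)$ are at least $-1$. By
\cite[Theorem~4.1.9]{HorI}, a subsequence converges in $L^1_{\mathrm{loc}}(\Omega)$
to a plurisubharmonic function $\phi\not\equiv-\infty$, and
$\limsup\max_Y\phi_j\leq\max_Y\phi$ for compact $Y\subset\Omega$. The function
$\Phi(z,r)=\max_{\BB(z,r)}\phi$ is convex in $\log r$, hence continuous in $r$. It
follows that $\max_{\BB(z,r)}\phi_j\to\Phi(z,r)$ for every ball in $\Omega$.

The Lelong number $\nu(z)$ of $\phi$ is the limit, as $r\to0$, of the slope of
$\Phi(z,r)$ with respect to $\log r$. By Siu's theorem \cite{Siu}, the set
$Z=\{z\in\Omega\colon\nu(z)\geq1/5\}$ is analytic, and $Z\neq\Omega$.

\emph{Step 1: $Z\cap\RR^n$ has Hausdorff dimension at most $n-2$.}
Outside its regular points of dimension $n-1$, the set $Z$ is a countable union of
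complex manifolds of dimension $k\leq n-2$. Each of these is locally a graph over
$k$ of the coordinates, so its real points form a set of dimension at most $k$. Now
let $x$ be a real regular point of dimension $n-1$. Near $x$ we have $Z=\{g=0\}$
with $\nabla g(x)\neq0$. If $\Re\nabla g(x)$ and $\Im\nabla g(x)$ are linearly
independent, then $Z\cap\RR^n$ is a real manifold of codimension two near $x$. We
show that the opposite case cannot occur.

In that case $\nabla g(x)$ is a multiple of a real vector. By ellipticity, a small
compact neighborhood $Z'$ of $x$ in $Z$ is non-characteristic for $L_j$, uniformly
in $j$. Flatten $Z'$, subtract the Cauchy data, and apply the linear
Cauchy--Kovalevskaya theorem with bounds, \cite[Theorem~9.4.5]{HorI}. This gives a
ball $\BB'$ around $x$ and a constant $C'$, both independent of $j$, with
\[
  \max_{\BB'}|W_j|\leq C'\max_{Z'}\bigl(|W_j|+|\nabla W_j|\bigr).
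\]
Fix $r_1>0$ smaller than the distance from $Z'$ to $\partial\Omega$. Convexity gives
$\Phi(z,r)\leq\frac15\log(r/r_1)$ for $z\in Z'$ and $r<r_1$. For fixed $r$ and large
$j$ we thus have $\phi_j\leq\frac15\log(r/r_1)+1$ on the $r$-neighborhood of $Z'$.
Cauchy's estimates, the last display, and $N_j\to\infty$ imply
$\max_{\BB'}\phi\leq\frac15\log(r/r_1)+1$. Letting $r\to0$ contradicts
$\phi\not\equiv-\infty$.

\emph{Step 2: Construction of the cubes.}
The compact set $Z\cap Q$ has $\sigma$-dimensional Hausdorff measure zero. Hence a
relative neighborhood of it in $Q$ is covered by finitely many non-overlapping proper
dyadic subcubes with $\sum s_{Q'}^\sigma\leq1/2$. The closure $Y$ of the rest of $Q$
is a finite union of dyadic cubes and does not meet $Z$.

Since $\frac15\log8<\frac12$, for each $x\in Y$ there is $r>0$ with
$\Phi(x,2r)-\Phi(x,r/4)<1/2$. For large $j$, all $x'\in B(x,r/4)$, and all
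$r'\leq r$, we then have
\[
  m_j(x',r')-m_j(x',r'/2)\leq m_j(x,2r)-m_j(x,r/4)\leq N_j/2 .
\]
Finitely many of the balls $B(x,r/4)$ cover $Y$. Dividing $Y$ into sufficiently small
dyadic cubes, we obtain one decomposition of $Q$ that has the required properties
for all large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elliptic}]
Let $\max_{\BB(0,3n)}|W|=1$ and $W(0)\neq0$, and put $N=N_0-\log|W(0)|$. Then
$N(Q_0)\leq N$ and $m(Q_0)\geq-N$. The quantity
\[
  \mu(Q)=s_Q^{-\sigma}|E\cap Q|/|E|
\]
satisfies $\mu(Q_0)=2^{-\sigma}$ and $\mu(Q)\leq Kn^\sigma$ for all $Q$.

We select cubes $Q_0\supset Q_1\supset\dots$ with labels $N^{(k)}\geq N(Q_k)$,
starting from $N^{(0)}=N$. As long as $N^{(k)}\geq N_0$, decompose $Q_k$ by
Lemma~\ref{lem:Siu} with $N^{(k)}$ in place of $N$. If the subcubes with
$N(Q')>N^{(k)}/2$ carry at least three quarters of $|E\cap Q_k|$, then one of them
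has $\mu(Q')\geq\frac32\mu(Q_k)$. We take it as $Q_{k+1}$ and keep the label.
Otherwise, one of the remaining subcubes has $\mu(Q')\geq2^{-nj_0-2}\mu(Q_k)$. We
take that one and halve the label.

If the label is halved $i$ times in the first $k$ steps, then
\[
  (3/2)^{k-i}\,2^{-(nj_0+2)i}\,2^{-\sigma}\leq\mu(Q_k)\leq Kn^\sigma .
\]
Thus $k\leq C(1+i)$, that is, $N^{(k)}\leq2N\cdot2^{-k/C}$. So the process stops
after at most $C\log(2N)$ steps in a cube $Q_*$ with $N(Q_*)\leq N_0$, and the labels
sum to at most $CN$. From \eqref{eq:child} we obtain $m(Q_*)\geq-CN$. The bound on
the number of steps gives $|E\cap Q_*|\geq e^{-CN}|E|$. Now
Proposition~\ref{prop:Remez} in $\BB(x_{Q_*},ns_{Q_*})$ yields
\[
  \sup_E|W|\geq\bigl(e^{-CN}|E|\bigr)^{CN_0}e^{-CN}.
\]
Since $|W(0)|=e^{N_0-N}$, the claim follows.
\end{proof}

\subsection{The local estimate for thin sets}

We pass from the parabolic equation to an elliptic one by adding variables, in the
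spirit of \cite{JL}. Three extra variables absorb the time derivative and the large
lower order terms.

\begin{lemma}\label{lem:thin}
Assume \textup{(H3)}, and let $\sigma>d-2$ and $K_0\geq1$. There are
$\theta\in(0,1)$ and $K_1$, depending only on $q$, $\sigma$, and $K_0$, with the
following property. Let $0<\tau\leq t\leq t_*/2$, $\ell\geq1$, $|Px_0|\leq\ell/\tau$,
and $\Lambda=\ell^2/\tau$. Let $E\subset B(x_0,\ell)$ satisfy $|E|\geq e^{-\Lambda}$
and $|E\cap B(y,r)|\leq K_0(r/\ell)^\sigma|E|$ for all $y,r$. Then every Gaussian
solution satisfies
\[
  |u(t,x_0)|\leq e^{K_1\Lambda}\norm{u}_{L^2((0,2t)\times E)}^\theta
  M(t,\tau,x_0)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Here $G=0$ and $r_0>0$, and constants may depend on $\sigma$ and $K_0$. Put $n=d+3$
and
\[
  v(t',x)=u(t+r_0\tau t',x_0+\ell x)/M_0,
\]
where $M_0=e^{C\Lambda}M(t,\tau,x_0)$ with $C$ so large that $|v|\leq1$ for complex
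$|t'|\leq1$, $|x|\leq3n$. Let $\tilde E=(E-x_0)/\ell$, so that
$|\tilde E|\geq e^{-C\Lambda}$. The coefficients of $q^\w$ depend only on $Px$, and
$\ell|Px_0|$ and $\ell^2$ are at most $\Lambda$. Hence
\[
  (\Lambda/r_0)\,\partial_{t'}v=\mathcal Lv,\qquad
  \mathcal L=\Div\Gamma\nabla+\Lambda\,b_1(x)\cdot\nabla+\Lambda^2b_0(x).
\]
Here $\Gamma$ is the matrix of $-q(0,\cdot)$, so $\Re\Gamma>0$, and $b_0,b_1$ are
polynomials of degree at most two with coefficients bounded by $C$. Define
\[
  U(x,s)=\sum_{j\geq0}\frac{(-\Lambda s^2/r_0)^j}{(2j)!}\,\partial_{t'}^jv(0,x).
\]
Cauchy's estimates and $j!/(2j)!\leq1/j!$ give
\begin{equation}\label{eq:U}
  |U(x,s)|\leq e^{2\Lambda|s|^2/r_0}\max_{|t'|\leq1/2}|v(t',x)|,
\end{equation}
and termwise differentiation gives $\partial_s^2U+\mathcal LU=0$. For $k\geq1$, the
function $W(x,s,y_1,y_2)=U(x,s)e^{k\Lambda(y_1+iy_2)}$ therefore solves
\[
  \bigl(\Div_x\Gamma\nabla_x+\partial_s^2+\partial_{y_1}^2+\partial_{y_2}^2
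  +k^{-1}b_1\cdot\nabla_x\partial_{y_1}+k^{-2}b_0\,\partial_{y_1}^2\bigr)W=0 .
\]
Fix $k=k(q)$ so large that the real part of the coefficient matrix is uniformly
positive definite at the real points of $\BB(0,3n)$. This operator satisfies the
hypotheses of Proposition~\ref{prop:elliptic} with a constant depending only on $q$.
Moreover, $|W|\leq e^{C\Lambda}$ on $\BB(0,3n)$.

Let $\eta^2=2|\tilde E|^{-1}\int_{\tilde E}\int_{-1}^1|v|^2\dd t'\dd x$, so that
$\eta\leq e^{C\Lambda}\norm{u}_{L^2((0,2t)\times E)}/M_0$. The set $E_1$ of all
$x\in\tilde E$ with $\norm{v(\cdot,x)}_{L^2(-1,1)}\leq\eta$ has measure at least
$|\tilde E|/2$. For $x\in E_1$ we have $|v(\cdot,x)|\leq\sqrt2\eta$ on at least half of
$(-\frac12,\frac12)$. Proposition~\ref{prop:Remez} in one variable thus gives
$\max_{|t'|\leq1/2}|v(t',x)|\leq C\eta^{\theta_1}$ with an absolute
$\theta_1\in(0,1)$. By \eqref{eq:U},
\[
  |W|\leq e^{C\Lambda}\eta^{\theta_1}\quad\text{on }E_1\times[-1,1]^3 .
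\]
This product set satisfies the non-concentration hypothesis of
Proposition~\ref{prop:elliptic} with constant $2K_0$ and exponent $\sigma+3>n-2$, and
its measure is at least $e^{-C\Lambda}$. We conclude that
$|v(0,0)|=|W(0)|\leq e^{C\Lambda}\eta^{\theta}$ for some $\theta\in(0,1)$, which is
the claim.
\end{proof}

\section{Proof of observability}\label{sec:obs}

\subsection{The iteration}

The first lemma is a form of the telescoping argument of \cite{Miller10,AEWZ}.

\begin{lemma}\label{lem:tele}
Let $\theta\in(0,1)$, $\beta=1+\theta/3$, and $J_j=J_0\beta^j$ with $J_0\geq1$. If
$a_j,o_j\geq0$, the sequence $(a_j)$ is bounded, and
$a_j\leq e^{J_j}o_j^\theta a_{j+1}^{1-\theta}+e^{-J_j}a_{j+1}$ for all $j\geq0$, then
$a_0\leq C(\theta,J_0)\sum_j2^{-j}o_j$.
\end{lemma}

\begin{proof}
Young's inequality gives $a_j\leq e^{2J_j/\theta}o_j+2e^{-J_j}a_{j+1}$. Iterating and
using $\sum_{i<j}J_i=3(J_j-J_0)/\theta$, we obtain
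$a_0\leq e^{3J_0/\theta}\sum_j2^je^{-J_j/\theta}o_j$.
\end{proof}

In the Lebeau--Robbiano method, each dyadic range of $|x|$ uses up a time interval of
its own. The Gaussian weights in the next proposition let us treat all ranges at once.

\begin{proposition}\label{prop:global}
Assume \textup{(H2)}, and let $\theta\in(0,1)$, $K_1\geq1$, and $T\in(0,t_*]$. There
is $\eps\in(0,1)$, depending only on these and on $q$, with the following property.
Suppose that for some $\ell_0\geq1$, with $\ell$ as in \eqref{eq:ell}, every Gaussian
solution satisfies
\begin{equation}\label{eq:local}
  |u(t,x)|\leq e^{K_1\ell(x)^2/\tau}\norm{v_t}_{B(x,2\ell(x))}^\theta
  M(t,\tau,x)^{1-\theta}
\end{equation}
for all $x\in\RR^d$ and $0<\tau\leq t\leq T/2$ with $\tau\leq\eps$, where
\[
  v_t(y)^2=\mathbf 1_\omega(y)\Bigl(|u(t,y)|^2+\int_0^T|u(s,y)|^2\dd s\Bigr).
\]
Then $\omega$ is observable in time $T$.
\end{proposition}

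\begin{proof}
Put $\delta=\theta/3$, $\beta=1+\delta$, and $b_*=\max\{12K_1/\theta,K/\delta\}$, with
$K$ from Lemma~\ref{lem:weighted}. Let
\[
  \tau_j=\eps\beta^{-j},\qquad b_j=b_*\eps\beta^j=b_*\eps^2/\tau_j .
\]
Choose $\eps$ so small that $\sum_j\tau_j\leq T/4$, $b_*\beta\eps^2\leq\delta/K$, and
$b_0\leq c_0(T/2)^\kappa$. For $t\in[0,T/4]$ set
\[
  t_j=t+\sum_{i\geq j}\tau_i,\qquad a_j=\norm{e^{-b_j|Px|^2}u(t_j)},\qquad
  o_j=\norm{v_{t_j}}.
\]
Lemma~\ref{lem:weighted} applies with $\tau=\tau_j$ and $b=b_{j+1}$ and gives
\[
  \norm{e^{-\beta^2b_j|Px|^2}M(t_j,\tau_j,\cdot)}\leq a_{j+1}.
\]
Next, we have $K_1\ell(x)^2/\tau_j\leq2K_1\ell_0^2/\tau_j+\frac\theta6b_j|Px|^2$ and
$(1-\theta)\beta^2\leq1-\theta/3$. So \eqref{eq:local} implies
\begin{multline*}
  e^{-b_j|Px|^2}|u(t_j,x)|\leq e^{2K_1\ell_0^2/\tau_j}
  \Bigl(e^{-b_0|Px|^2/6}\norm{v_{t_j}}_{B(x,2\ell(x))}\Bigr)^\theta\\
  \times\Bigl(e^{-\beta^2b_j|Px|^2}M(t_j,\tau_j,x)\Bigr)^{1-\theta}.
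\end{multline*}
Since $\ell(x)$ depends only on $Px$ and grows at most linearly,
\[
  \sup_y\int_{\{x\colon|x-y|<2\ell(x)\}}e^{-b_0|Px|^2/3}\dd x<\infty .
\]
H\"older's inequality and Fubini's theorem now give
$a_j\leq e^{J_0\beta^j}o_j^\theta a_{j+1}^{1-\theta}$, with $J_0$ independent of $u$,
$t$, and $j$. Also $a_j\leq\norm{u(0)}$. By \eqref{eq:decay} with $\tau=T/2$ and by
Lemma~\ref{lem:tele},
\[
  \norm{u(T)}\leq\norm{\cT(T/2)u(t_0)}\leq2a_0\leq2C(\theta,J_0)\sum_j2^{-j}o_j .
\]
Finally, $\int_0^{T/4}o_j^2\dd t\leq2\int_0^T\norm{u(s)}_\omega^2\dd s$ for each $j$.
Taking the $L^2$-norm in $t\in[0,T/4]$ proves \eqref{eq:obs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thin}\,(b)}

Take $\theta$ and $K_1$ from Lemma~\ref{lem:thin}, then $\eps$ from
Proposition~\ref{prop:global}, and then $\ell_0$ from $(V_\sigma)$. For $\tau\leq\eps$
we have $|Px|\leq\ell(x)/\tau$ and $\ell_0^2+\eps|Px|^2\leq\ell(x)^2/\tau$. Hence
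Lemma~\ref{lem:thin} applies to the set $E$ in \eqref{eq:size}--\eqref{eq:nonconc} and
yields \eqref{eq:local}.\qed

\subsection{Proof of Theorem~\ref{thm:density}}

The function $h$ is non-decreasing, and $h\geq1$ because $\rho(0)\geq1$. Either
hypothesis makes it finite. If $\langle Py\rangle\leq R$, then $\rho(y)\geq1/R$ and
$\log(1/\gamma(y))\leq Rh(R)$, so that
$|\omega\cap B(y,\rho(y))|\geq e^{-C_dRh(R)}$. Lemma~\ref{lem:dense}, applied to
$z\mapsto u_z(t,x)$ and $\omega-x$, therefore gives
\begin{equation}\label{eq:point}
  |u(t,x)|\leq e^{C_dR\ell}\norm{u(t)}_{\omega\cap B(x,2\ell)}^\theta
  \Bigl(\max_{|z|\leq5\ell}|u_z(t,x)|\Bigr)^{1-\theta}
\end{equation}
whenever $h(R)\leq\ell$ and $\langle Px\rangle+\ell\leq R$. Here $\theta=\theta(d)$.

(b) Let $\eps$ be given by Proposition~\ref{prop:global} for this $\theta$ and
$K_1=3C_d+26K$, and put $\eps_T=\eps/2$. By assumption, $h(R)\leq\eps R/2+C'$ for some
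$C'\geq0$ and all $R\geq1$. Choose $\ell_0=1+2C'$. Then $R=\langle Px\rangle+\ell(x)$
satisfies $h(R)\leq\ell(x)$ and $R\leq3\ell(x)/\eps$. For $\tau\leq\eps$, inequality
\eqref{eq:point} thus implies \eqref{eq:local}.

(a) We use an unweighted iteration with a summability condition; compare the
logarithmic condition in \cite{DM}. By monotonicity of $h$, the hypothesis implies
\begin{equation}\label{eq:Dini}
  \sum_{i\geq0}\bigl(2^{-i}h(6\cdot2^i)\bigr)^{1/\kappa}<\infty,
\end{equation}
and in particular $h(R)=o(R)$. Let $R\geq1$ be so large that $\ell:=h(3R)\leq R$. Use
\eqref{eq:point} with $3R$ in place of $R$ and \eqref{eq:analytic} on
$\{|Px|\leq R\}$, and use \eqref{eq:decay} on the complement. With H\"older's
inequality and Fubini's theorem we obtain, for $0<\tau\leq t\leq t_*$,
\begin{equation}\label{eq:step}
  \norm{u(t)}\leq e^{C_2(R\ell+\ell^2/\tau^\kappa)}\norm{u(t)}_\omega^\theta
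  \norm{u(t-\tau)}^{1-\theta}+2e^{-c_0\tau^\kappa R^2}\norm{u(t-\tau)},
\end{equation}
where $C_2=C_2(q)\geq1$.

Let $J_j=J_0\beta^j$ be as in Lemma~\ref{lem:tele}, with $J_0$ large. Let $R_j$ be the
largest power of two with $2C_2R_jh(3R_j)\leq J_j$, and define $\tau_j$ by
$\tau_j^\kappa=C_3J_j/R_j^2$, where $C_3=\max\{1,2/c_0\}$. By maximality,
$J_j<4C_2R_jh(6R_j)$. The numbers $J_j$ with a given value $R_j=2^i$ form a geometric
progression, so
\[
  \sum_{j\colon R_j=2^i}\tau_j\leq C\bigl(2^{-i}h(6\cdot2^i)\bigr)^{1/\kappa}.
\]
Since $R_0\to\infty$ as $J_0\to\infty$, we can use \eqref{eq:Dini} to fix $J_0$ such
that $\sum_j\tau_j\leq T/2$ and $h(3R_j)\leq R_j$ for all $j$.

For $R=R_j$ and $\tau=\tau_j$ we have $\ell^2/\tau^\kappa\leq R\ell$. Thus the two
factors in \eqref{eq:step} are at most $e^{J_j}$ and $e^{-J_j}$, respectively. With
$t_j=t+\sum_{i\geq j}\tau_i$, $t\in[0,T/2]$, Lemma~\ref{lem:tele} gives
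\[
  \norm{u(T)}\leq\norm{u(t_0)}\leq C(\theta,J_0)\sum_j2^{-j}\norm{u(t_j)}_\omega .
\]
Taking the $L^2$-norm in $t$ completes the proof.\qed

\section{Sharpness, applications, and comparison to previous results}\label{sec:appl}

\subsection{Necessity of the size condition}

As in \cite{EV,WWZZ,Miller08}, we test with translated Gaussians.

\begin{proof}[Proof of Theorem~\ref{thm:thin}\,\textup{(a)}]
Let $u$ be the solution with initial value $e^{-|x-y|^2/2}$. By (H3), the equation is
invariant under translations along $\ker P$. So \eqref{eq:Phi}, applied at the point
$(x-y+Py,Py)$, gives for small $T$ and $0\leq t\leq T$
\[
  e^{-|x-y|^2-CT\langle Py\rangle^2}\leq|u(t,x)|
  \leq e^{-|x-y|^2/4+CT\langle Py\rangle^2}.
\]
Given $\eps\in(0,1)$, choose $T$ with $4CT\leq\eps^2/4$. Then \eqref{eq:obs} provides
$c'>0$, independent of $y$ and $\ell_0$, with
\[
  c'e^{-\eps^2|Py|^2/4}\leq\int_\omega e^{-|x-y|^2/2}\dd x
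  \leq|\omega\cap B(y,\ell(y))|+C_de^{-\ell(y)^2/4}.
\]
Since $\ell(y)^2\geq\ell_0^2+\eps^2|Py|^2$, the set $\omega\cap B(y,\ell(y))$ satisfies
\eqref{eq:size} at $y$ once $\ell_0$ is large.
\end{proof}

\subsection{One-dimensional and radial sets}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Part (a) is Theorem~\ref{thm:thin} with $\sigma=0>d-2$. In part (b), necessity follows
from $(V_0)$ with $\eps/8$ in place of $\eps\in(0,1)$, applied at a point with
$|Px|=(1+\eps/2)r$. For large $r$, the corresponding ball meets the sensor set in
measure at most $Cr^{d-1}|J\cap[r,(1+\eps)r]|$.

For sufficiency we verify $(V_{d-1})$. Write $Px=r\vartheta$ with $r\geq0$ and a unit
vector $\vartheta\in\Ran P$. Put $\ell=\ell(x)$ and $J'=J\cap[r+\ell/4,r+\ell/2]$. Let
$E$ consist of the points $s\vartheta'+y$ with $s\in J'$, unit vectors
$\vartheta'\in\Ran P$ satisfying $|\vartheta'-\vartheta|\leq\ell/(4r+4\ell)$, and
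$y\in\ker P$ satisfying $|y-(x-Px)|\leq\ell/4$. Then $E$ lies in the sensor set and in
$B(x,\ell)$. Since $s$ is comparable to $r+\ell$, polar coordinates in $\Ran P$ give
\[
  |E|\geq c_d\ell^{d-1}|J'|,\qquad
  |E\cap B(y',\varrho)|\leq C_d\varrho^{d-1}|J'|
  \quad\text{for all }y',\varrho .
\]
This proves \eqref{eq:nonconc} with $K_0=K_0(d)$. The interval defining $J'$ contains
$[r_1,(1+\eps/8)r_1]$, where $r_1=r+\ell/4\geq\ell_0/4$. For large $\ell_0$ we thus have
$|J'|\geq e^{-\eps r_1^2/8}\geq e^{-\eps r^2-\ell_0^2/2}$, and \eqref{eq:size} follows.
\end{proof}

\subsection{Unions of small balls}

We use the classical device of producing high-order zeros by counting dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $\lambda=2N+d$ and $R=\sqrt N$. In case (a) put $\nu=d$ and
$V=\Ran\mathbf 1_{(-\infty,\lambda]}(H)$. In case (b) put $\nu=d-1$ and
$V=\ker(H-\lambda)$. In both cases $\dim V\geq N^\nu/\nu!$. By Mehler's formula, the
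kernel of $e^{-H}$ is a multiple of the exponential of a negative definite real
quadratic form. Writing $f=e^{-H}e^Hf$, we see that $f\in V$ with $\norm{f}=1$
satisfies $|f(x+iy)|\leq e^{CN}$ for $x\in\RR^d$ and $|y|\leq R$.

Given $K'>0$, put $\mu_k=K'N/\log(R/r_k)$ and $m_k=\lfloor\mu_k\rfloor$. The
requirement that $\partial^\alpha f(p_k)=0$ for all $|\alpha|<m_k$ amounts to at most
$2m_k^\nu$ linear conditions on $V$. In case (a) this is clear. In case (b) only
$\alpha_1\leq1$ needs to be considered, because the eigenvalue equation gives the
remaining derivatives by induction on $\alpha_1$. By dominated convergence,
\[
  \sum_k2m_k^\nu\leq2(K'N)^\nu\sum_k\bigl(\log(R/r_k)\bigr)^{-\nu}=o(N^\nu).
\]
For large $N$, some $f\in V$ with $\norm{f}=1$ therefore satisfies all the conditions.
The Schwarz lemma gives $|f|\leq e^{CN}(r_k/R)^{m_k}$ on $B(p_k,r_k)$. Using
$2m_k+\frac12\geq\mu_k/2$, we obtain
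\[
  \norm{f}_\omega^2\leq C_de^{2CN}\sum_kr_k^d(r_k/R)^{2m_k}
  \leq C_de^{2CN}R^{1/2}e^{-K'N/2}\sum_kr_k^{1/2}.
\]
The last series converges and $K'$ is arbitrary, so the asserted bound follows. In case
(b), inequality \eqref{eq:obs} for $g=f$ would give
$e^{-\lambda T}\leq C_{\mathrm{obs}}\sqrt Te^{-K\lambda}$. This is false for $K>T$ and
large $\lambda$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $d\geq2$, $A=\Delta-|x|^2$, and $\omega=\omega'\times\RR^{d-2}$ with
\[
  \omega'=\bigcup_{k\in\ZZ^2}B\bigl(|k|k,e^{-1-|k|^3}\bigr)\subset\RR^2 .
\]
Within distance $C(1+|x'|^{1/2})$ of any $x'\in\RR^2$ lies one of these discs, with area
at least $\exp(-C(1+|x'|^{3/2}))$. For $x=(x',x'')$, its product with
$B(x'',\ell(x)/2)$ satisfies \eqref{eq:size} and \eqref{eq:nonconc} with $\sigma=d-2$
if $\ell_0$ is large. So $(V_{d-2})$ holds. However, Theorem~\ref{thm:negative}\,(b)
applies to $\omega'$. Multiplying its eigenfunctions by the ground state in $x''$ shows
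that $\omega$ is not observable in any time.
\end{example}

\subsection{Further operators and open cases}

Corollary~\ref{cor:char}\,(a) does not require self-adjointness. It applies, for
instance, to $A=\partial_x^2+ix^2$. Theorem~\ref{thm:density}\,(a) covers all Kolmogorov
and Kramers--Fokker--Planck operators treated in \cite{DSV}. In the confined directions
it admits $h(R)=O(R/(\log R)^p)$ with $p>2k_0+1$ instead of a power $R^a$, $a<1$. It also
covers singular spaces that are not contained in $\RR^d\times\{0\}$. An example is the
Landau operator, for which the sufficiency of thick sets was shown in \cite{PT}. Under
(H2), Theorem~\ref{thm:density}\,(b) includes the endpoint $a=1$ of
Theorem~\ref{thm:DSV} when $\gamma$ is close to one in terms of $T$, $L$, and $q$.

\begin{remark}
The following questions are not settled here. For $d\geq2$ and
$1\leq a\leq d/(d-1)$, we do not decide in general whether \eqref{eq:old} alone implies
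small-time observability for \eqref{eq:hermite}. Without (H2), we do not know whether the
integral condition in Theorem~\ref{thm:density}\,(a) can be relaxed to $h(R)=o(R)$. We
have not tracked the dependence of $C_{\mathrm{obs}}$ on $T$.
\end{remark}

\appendix
\section{Gaussian solutions}\label{app:gauss}

Let $\mathcal P$ be the finite-dimensional space of complex polynomials of degree at most
two in $(x,y)\in\RR^d\times\RR^d$. With $q^\w$ acting in $x$, the map
$\Phi\mapsto e^{-\Phi}q^\w e^\Phi$ is a polynomial map from $\mathcal P$ to itself. Hence
the initial value problem
\[
  \partial_t\Phi_t=e^{-\Phi_t}q^\w e^{\Phi_t},\qquad\Phi_0=-|x-y|^2/2,
\]
has a holomorphic solution near a disc $\{|t|\leq t_*\}$, and there
\begin{equation}\label{eq:Phi}
  \bigl|\Phi_t(x,y)+|x-y|^2/2\bigr|\leq C|t|(1+|x|^2+|y|^2)
  \quad\text{for }x,y\in\RR^d .
\end{equation}
For small $t_*$, the real part of the Hessian of $\Phi_t$ in $x$ is at most $-1/2$. So
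$e^{\Phi_t(\cdot,y)}$ and all its twisted translates are Schwartz functions that depend
holomorphically on $t$. Uniqueness for the abstract Cauchy problem gives
$e^{\Phi_t(\cdot,y)}=\cT(t)e^{\Phi_0(\cdot,y)}$ for $0\leq t\leq t_*$. The Gaussian
solutions are the finite linear combinations of these functions. Their initial values are
dense in $L^2(\RR^d)$ because the Fourier transform of $e^{-|x|^2/2}$ has no zeros.

\end{document}
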